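\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\on}{\text{ on }}
\DeclareMathOperator{\corr}{corr}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\title[Persistence of random Weyl polynomials]
{Persistence probability of random Weyl polynomials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Can and Pham \cite{CP} on the persistence exponents of Gaussian Weyl polynomials on the half-line and on the real line. The polynomial is compared directly, for each fixed degree, with the infinite Weyl series. The only Gaussian tool is Slepian's inequality, and no continuity theorem for persistence exponents is needed.
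\end{abstract}

\maketitle

\section{Introduction}

Let $a_0,a_1,\ldots$ be independent standard normal random variables. Given deterministic weights $c_i$, the persistence probability of the random polynomial
$$Q_n(x)=\sum_{i=0}^n c_ia_ix^i$$
on a set $J\subset\R$ is $\pp(Q_n>0\on J)$. For $J=\R$, this is half the probability that $Q_n$ has no real root. A survey of persistence problems can be found in \cite{AS}.

For Kac polynomials ($c_i=1$) of even degree, Dembo, Poonen, Shao and Zeitouni \cite{DPSZ} showed that this probability decays like a power of $n$; see \cite{DM,GM} for more general weights and coefficients. For Weyl polynomials ($c_i=1/\sqrt{i!}$), Schehr and Majumdar \cite{SM} predicted the decay $e^{-2b\sqrt n+o(\sqrt n)}$, where
\begin{equation}\label{exp}
b=-\lim_{T\to\infty}\frac1T\log\pp\big(Z>0\on[0,T]\big)\in(0,\infty)
\end{equation}
and $Z$ is the centered stationary Gaussian process with $\E(Z(0)Z(t))=e^{-t^2/2}$.

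Dembo and Mukherjee proved a general continuity theorem for persistence exponents \cite[Theorem 1.6]{DM}. They deduced from it that Weyl polynomials have exponent $b$ on $[0,\sqrt n-\alpha_n]$, whenever $\alpha_n\to\infty$ and $\alpha_n=o(\sqrt n)$. Can and Pham then established the full prediction.

\begin{theo}[Can and Pham \cite{CP}]\label{mth}
Let $f_n(x)=\sum_{i=0}^n a_ix^i/\sqrt{i!}$, and let $b$ be given by \eqref{exp}.
\begin{itemize}
\item[(a)] On the half-line,
$$\lim_{n\to\infty}\frac{\log\pp\big(f_n>0\on[0,\infty)\big)}{\sqrt n}=-b.$$
\item[(b)] On the real line, with $n$ running through the even integers,
$$\lim_{n\to\infty}\frac{\log\pp\big(f_n>0\on\R\big)}{\sqrt n}=-2b.$$
\end{itemize}
\end{theo}

The proof in \cite{CP}, which is the only earlier one we know of, treats three regions. For $|x|\le\sqrt n-\alpha_n$ it invokes the continuity theorem, whose hypotheses are checked through Poisson large deviations and several correlation estimates. Near $\pm\sqrt n$ it compares the variances of two rescalings of $f_n$ with those of their derivatives, in order to apply \cite[Lemma 4.1]{DM}. For $|x|\ge\sqrt n+\alpha_n$ it forces the leading term to dominate. In this paper we keep only this last, elementary step, and replace the other two by the following observations.
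\begin{itemize}
\item[-] The correlation of $f_n$ is at least that of $Z$ on the entire half-line, and on the entire line when $n$ is even. Slepian's inequality therefore gives a lower bound with no error term, on intervals reaching beyond $\pm\sqrt n$.
\item[-] Up to a positive deterministic factor, $Z$ is the sum of $f_n$ and an independent tail. For $r<1$, this tail is nonnegative on $[0,r\sqrt n]$ with probability bounded away from zero, and then persistence of $f_n$ implies persistence of $Z$. This gives the upper bound, after a small adjustment for parity in Part (b).
\end{itemize}

The devices involved have precedents. Slepian comparison with a stationary process is used for Kac polynomials in \cite{DPSZ}. Making one coefficient dominate the others, as in \cite[Claim (c3)]{CP}, is the usual way to bound hole probabilities from below \cite{ST}. Decomposing a process into independent summands is common in the study of persistence, see \cite{FF,FFM}.

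Section \ref{sec1} recalls Slepian's inequality and proves the correlation bound. Part (a) is proved in Section \ref{sec2} and Part (b) in Section \ref{sec3}.

\section{Preliminaries}\label{sec1}

We use Slepian's inequality \cite{Sl} in the following form.

\begin{lem}[Slepian]\label{slep}
Let $X,Y$ be centered Gaussian processes on a closed set $K\subset\R$, with continuous paths and positive variances.
\begin{itemize}
\item[(i)] If $\corr(X(s),X(t))\ge\corr(Y(s),Y(t))$ for all $s,t\in K$, then
$$\pp(X>0\on K)\ge\pp(Y>0\on K).$$
\item[(ii)] If $X$ has nonnegative correlations and $K=K_1\cup K_2$ with $K_1,K_2$ closed, then
$$\pp(X>0\on K)\ge\pp(X>0\on K_1)\,\pp(X>0\on K_2).$$
\end{itemize}
\end{lem}

Indeed, normalize the variances to $1$. For compact $K$, the usual statement \cite[Theorem 2.2.1]{AT} gives $\pp(\min_K X\ge\varepsilon)\ge\pp(\min_K Y\ge\varepsilon)$, and (i) follows as $\varepsilon\downarrow0$. For unbounded $K$, apply this to $K\cap[-R,R]$ and let $R\to\infty$. Part (ii) is the same comparison on the disjoint union of $K_1$ and $K_2$, with $Y$ made of two independent copies of $X$.

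Next, we realize $Z$ on the same probability space as $f_n$. Put
$$u_i(x)=\frac{x^i}{\sqrt{i!}},\qquad f(x)=\sum_{i=0}^\infty a_iu_i(x).$$
Almost surely the series converges absolutely and locally uniformly, and $\E(f(x)f(y))=e^{xy}$. So we may take $Z(x)=e^{-x^2/2}f(x)$. Writing $q(T)=\pp(Z>0\on[0,T])$, we have by stationarity
\begin{equation}\label{stat}
\pp(f>0\on I)=q(T)\quad\text{for every closed interval $I$ of length $T$.}
\end{equation}

\begin{rem}\label{remb}
For completeness, we recall the known reasons why $q>0$ and why the limit \eqref{exp} exists in $(0,\infty)$; compare \cite[Section 2.1]{DM}. By Lemma \ref{slep} (ii), $q(S+T)\ge q(S)q(T)$, and by continuity of paths, $q(T)\to1/2$ as $T\downarrow0$. Hence $q(T)>0$ for all $T$, and by Fekete's lemma $b$ exists and is finite. Since $2\sum_{k\ge1}e^{-2k^2}<1/2$, the covariance matrix of $(Z(2k))_{k=1}^N$ has its eigenvalues in $[1/2,3/2]$. The density of this vector is thus at most $3^{N/2}$ times that of $N$ independent $\mathcal N(0,3/2)$ variables. This gives $q(2N)\le(\sqrt3/2)^N$, so $b>0$.
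\end{rem}

The next lemma is the key to the lower bounds. It says that truncating the series increases its correlations.

\begin{lem}\label{key}
Suppose that $x,y\ge0$, or that $n$ is even and $x,y\in\R$. Then
$$\corr(f_n(x),f_n(y))\ge e^{-(x-y)^2/2}=\corr(f(x),f(y)).$$
\end{lem}

\begin{proof}
Let $h(t)=e^{-t}\sum_{i=0}^nt^i/i!$. Since $\E(f_n(x)f_n(y))=e^{xy}h(xy)$,
$$\corr(f_n(x),f_n(y))=e^{-(x-y)^2/2}\,\frac{h(xy)}{\sqrt{h(x^2)h(y^2)}}.$$
We have $h'(t)=-e^{-t}t^n/n!$, so $h$ decreases on $[0,\infty)$, and on all of $\R$ if $n$ is even. Moreover,
$$(\log h)'(t)=-\Big(\sum_{i=0}^n\frac{n!}{i!}\,t^{i-n}\Big)^{-1}$$
is nonincreasing for $t>0$, so $\log h$ is concave on $[0,\infty)$. As $xy\le(x^2+y^2)/2$, these two properties yield
\[
h(xy)\ge h\Big(\frac{x^2+y^2}2\Big)\ge\sqrt{h(x^2)h(y^2)}.\qedhere
\]
\end{proof}

The monotonicity of $h$ was used in \cite[Lemma 4.1 (i)]{CP} to show that the correlation is nonnegative. Its log-concavity is the classical fact that the gamma distribution with shape $n+1$ has a nondecreasing failure rate.

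Finally, we prepare the domination argument. From now on $n\ge1$ and $r\in(0,1)$. The identity $u_{i+1}(x)=u_i(x)\,x/\sqrt{i+1}$ shows that
\begin{align}
|u_{i+1}(x)|&\le r|u_i(x)| &&\text{if } |x|\le r\sqrt n \text{ and } i\ge n,\label{inner}\\
|u_{i-1}(x)|&\le r|u_i(x)| &&\text{if } |x|\ge \sqrt n/r \text{ and } 1\le i\le n.\label{outer}
\end{align}
Define
$$\kappa=\kappa(r)=\pp\Big(a_0>1+\sum_{j\ge1}r^j|a_j|\Big).$$
The sum is almost surely finite and independent of $a_0$. Hence $\kappa$ is positive, and it does not depend on $n$.

\section{Persistence probability on the half-line}\label{sec2}

Let $P_n=\pp(f_n>0\on[0,\infty))$. We will prove the upper bound
\begin{equation}\label{upa}
P_n\le\kappa^{-1}q(r\sqrt n)
\end{equation}
and the lower bound
\begin{equation}\label{lowa}
P_n\ge\kappa\,q(\sqrt n/r).
\end{equation}
By \eqref{exp}, they imply
$$-\frac br\le\liminf_{n\to\infty}\frac{\log P_n}{\sqrt n}\le\limsup_{n\to\infty}\frac{\log P_n}{\sqrt n}\le-rb,$$
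and Part (a) of Theorem \ref{mth} follows on letting $r\uparrow1$.

\medskip
\noindent{\bf Proof of \eqref{upa}.} The event $E=\{a_{n+1}>\sum_{j\ge1}r^j|a_{n+1+j}|\}$ is independent of $f_n$ and has probability at least $\kappa$. On $E$, by \eqref{inner},
$$f(x)-f_n(x)\ge u_{n+1}(x)\Big(a_{n+1}-\sum_{j\ge1}r^j|a_{n+1+j}|\Big)\ge0$$
for all $x\in[0,r\sqrt n]$. Therefore
$$\kappa P_n\le\pp\big(E\cap\{f_n>0\on[0,\infty)\}\big)\le\pp\big(f>0\on[0,r\sqrt n]\big),$$
and the last probability is $q(r\sqrt n)$. \hfill$\square$

\medskip
\noindent{\bf Proof of \eqref{lowa}.} Let $L=\sqrt n/r$. For $x\ge L$, \eqref{outer} gives
\begin{equation}\label{lead}
f_n(x)\ge u_n(x)\Big(a_n-\sum_{j=1}^nr^j|a_{n-j}|\Big),
\end{equation}
so $\pp(f_n>0\on[L,\infty))\ge\kappa$. By Lemma \ref{key}, we may apply Lemma \ref{slep} (ii) to $f_n$, and then Lemma \ref{slep} (i) to $f_n$ and $f$. This gives
$$P_n\ge\pp\big(f_n>0\on[0,L]\big)\,\pp\big(f_n>0\on[L,\infty)\big)\ge q(L)\,\kappa,$$
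which is \eqref{lowa}. \hfill$\square$

\section{Persistence probability on the real line}\label{sec3}

Let $n\ge r^{-2}$ be even and let $P_n^*=\pp(f_n>0\on\R)$. As in Section \ref{sec2}, Part (b) of Theorem \ref{mth} follows, by letting $n\to\infty$ and then $r\uparrow1$, from the upper bound
\begin{equation}\label{upb}
P_n^*\le\frac{3\sqrt{n+2}}{\kappa\,q(2)}\;q(2r\sqrt n)
\end{equation}
and the lower bound
\begin{equation}\label{lowb}
P_n^*\ge\kappa\,q(2\sqrt n/r).
\end{equation}

\medskip
\noindent{\bf Proof of \eqref{upb}.} The tail $f-f_n$ now begins with an odd power, so it changes sign at the origin. We therefore let its second term dominate, and work on the set
$$K=\{x\in\R:\ 1\le|x|\le r\sqrt n\}.$$
Consider the event
$$E^*=\Big\{|a_{n+1}|\le\frac1{\sqrt{n+2}}\Big\}\cap\Big\{a_{n+2}>1+\sum_{j\ge1}r^j|a_{n+2+j}|\Big\},$$
which is independent of $f_n$. Its two parts are independent of each other, and $\pp(|a_0|\le\delta)\ge\delta/3$ for $0<\delta\le1$. Hence $\pp(E^*)\ge\kappa/(3\sqrt{n+2})$.

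For $x\in K$ we have $u_{n+2}(x)>0$ and $|u_{n+1}(x)|\le\sqrt{n+2}\,u_{n+2}(x)$. So on $E^*$, by \eqref{inner},
$$f(x)-f_n(x)\ge u_{n+2}(x)\Big(a_{n+2}-1-\sum_{j\ge1}r^j|a_{n+2+j}|\Big)>0$$
for all $x\in K$. It follows that $\pp(f>0\on K)\ge\pp(E^*)P_n^*$. We put the interval $[-1,1]$ back by means of Lemma \ref{slep} (ii) and \eqref{stat}:
$$q(2r\sqrt n)\ge\pp\big(f>0\on[-1,1]\big)\,\pp(f>0\on K)\ge q(2)\,\frac{\kappa}{3\sqrt{n+2}}\,P_n^*.$$
This is \eqref{upb}. \hfill$\square$

\medskip
\noindent{\bf Proof of \eqref{lowb}.} Let $L=\sqrt n/r$ again. Since $n$ is even, $u_n(x)>0$ for $x\ne0$, so \eqref{lead} holds whenever $|x|\ge L$. Also, Lemma \ref{key} now applies on all of $\R$. Lemma \ref{slep} and \eqref{stat} then give
$$P_n^*\ge\pp\big(f_n>0\on[-L,L]\big)\,\pp\big(f_n>0\on\{|x|\ge L\}\big)\ge q(2L)\,\kappa.$$
This proves \eqref{lowb} and completes the proof of Theorem \ref{mth}. \hfill$\square$

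\end{document}
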